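\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Np}{\mathrm{N}}
\newcommand{\mean}{\mathbf{m}}
\newcommand{\js}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Curves and towers of Suzuki type]{On the Zeta functions of all curves of Suzuki type and of their towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

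\begin{abstract}
For $p$ any prime number, $q=p^{m}$, and $q_{0}=p^{t}$ with $q\neq q_0^2$, let $\cX_{m,t}$ be the nonsingular model of
$$Y^{q}-Y=X^{q_{0}}(X^{q}-X).$$
A closed formula is obtained for the number of points of $\cX_{m,t}$ over every finite field of characteristic $p$. It yields the L-polynomial and all the fields over which the curve is maximal or minimal. This removes every hypothesis from a theorem of Borges and Coutinho, which covers $p$ odd, $m=2t-1$, and extensions of $\F_q$. The number of $\F_{q^n}$-rational points is then determined, for all $q$ and $n$, on every floor of the tower formed by the fibre products of these curves.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A curve of genus $g$ over $\F_q$ has between $q+1-2gq^{1/2}$ and $q+1+2gq^{1/2}$ rational points, and it is called $\F_q$-minimal or $\F_q$-maximal when the corresponding end is reached. Few curves of large genus have a known number of points over all extensions of the base field, that is, a known Zeta function. The Suzuki curve is one of them \cite{Hansen}, and it belongs to the following family.

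Let $p$ be a prime, $m\geqslant1$, $t\geqslant 0$, $q=p^m$, and $q_0=p^t$. Suppose that $r\coloneqq 2t-m\neq0$, and let $\cX_{m,t}$ be the nonsingular model, defined over $\F_p$, of
\begin{equation}\label{eq:curve}
Y^q-Y=X^{q_0}(X^q-X).
\end{equation}
For $r=0$ this equation is reducible. The Suzuki curve corresponds to $p=2$ and $r=\pm1$. Other values of $r$ in characteristic $2$ were considered by Giulietti and Korchm\'aros \cite{GK}.

For $p$ odd and $r=1$, Borges and Coutinho \cite{BC} computed the number of $\F_{q^n}$-rational points and the L-polynomial of $\cX_{m,t}$. Blache and Pierre \cite{BP} counted the points of the Suzuki curve over every $\F_{2^n}$. Both counts reduce to a single quadratic form $\Tr(x^{\ell^a+1}-x^{\ell^b+1})$ over a field $\F_\ell$. Such forms were evaluated by Fitzgerald \cite{Fitz} for $\ell=2$, by Roy for $\ell$ even (see the account in \cite{Y}), and by Y\i lmaz \cite{Y} for $\ell$ odd under restrictions on $a$ and $b$. There is also a general theory of the curves $Y^p-Y=XB(X)$ with $B$ additive \cite{GV1}, \cite{Bouw}, \cite{ITT1}, \cite{ITT2}. It describes one such curve at a time, in terms of the roots or factors of an auxiliary additive polynomial.

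Two problems are solved here. The first is to count the points of $\cX_{m,t}$ with no restriction on $p$, $m$, $t$, or the field. The second is to pass from one equation \eqref{eq:curve} to the tower of fibre products whose first floor, for $m$ odd, is the curve of \cite{BC}. The quadratic forms attached to the tower have arbitrarily many terms, with arbitrary coefficients, and their Gauss sums are added up without being evaluated one by one.

Let $\big(\frac{\ast}{\ast}\big)$ be the Jacobi--Kronecker symbol. Set $\kappa\coloneqq1$ if $p\equiv1\pmod 4$, and $\kappa\coloneqq-1$ otherwise. The results are as follows.

\begin{theorem}\label{T1}
For $n\geqslant1$, let $d=\gcd(n,m,t)$, $\ell=p^d$, $(N,M,R)=(n/d,m/d,r/d)$, and
$$e=\gcd(N,M),\qquad f=\gcd(N,R),\qquad h=N/\lcm(e,f).$$
Then $\Np_{p^n}(\cX_{m,t})=p^n+1+(\ell^e-1)\Sigma$, where $\Sigma$ is given as follows.
\begin{enumerate}
\item[\emph{1.}] If $N$ is odd, then $\Sigma=\js{\ell}{h}\ell^{(N+e+f-1)/2}$.
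\item[\emph{2.}] If $N$ is even and $M$ is odd, then $\Sigma=0$ unless $2p\mid h$, in which case
$$\Sigma=-\kappa^{n/(2p)}\js{\ell}{|MR|/(ef)}\ell^{(N+e+f)/2}.$$
\item[\emph{3.}] If $N$ and $M$ are even, then $\Sigma=(-\ell)^{(N+e)/2}\,\Omega(f,h)$, where
$$\Omega(f,h)\coloneqq1+\delta\cdot(-\ell)^{f/2-1}+\gcd(h,\ell+1)\frac{(-\ell)^{f/2}-1}{\ell+1},$$
with $\delta=0$ if $p\mid h$, and $\delta=1$ otherwise.
\end{enumerate}
In particular, $\cX_{m,t}$ is $\F_{p^n}$-maximal if and only if $m$ is odd, $p\not\equiv1\pmod4$, and $n$ is an odd multiple of $2p\lcm(m,r)$. It is $\F_{p^n}$-maximal or minimal if and only if $n$ is a multiple of $2p\lcm(m,r)$, when $m/\gcd(m,t)$ is odd, or of $p(p^{\gcd(m,t)}+1)\lcm(m,r)$, when $m/\gcd(m,t)$ is even.
\end{theorem}

The case $p>2$, $r=1$, $m\mid n$ is \cite[Theorem 1.1]{BC}. The quadratic form behind parts 1 and 2 is the binomial form mentioned above, so its evaluation overlaps with the works cited. The proof given here is independent of them and is the same in all characteristics.

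Let $\zeta_p$ be a primitive $p$-th root of unity and, for $p$ odd, let $\mathfrak g=\sum_{i=1}^{p-1}\big(\frac ip\big)\zeta_p^i$. For $d\geqslant1$, define
$$\mathcal M(z)\coloneqq\begin{cases}
\prod_{i=1}^{p-1}\big(1+\big(\frac ip\big)\zeta_p^i\,p^{1/2}z/\mathfrak g\big),&\text{if $d$ and $p$ are odd}\\
1+2^{1/2}z+z^2,&\text{if $d$ is odd and $p=2$}\\
(1+z)^p/(1+z^p),&\text{if $d$ is even},
\end{cases}$$
and $\Theta(z)\coloneqq(\mathcal M(z)/\mathcal M(-z))^{p^{\lceil d/2\rceil-1}}$. Fractional powers below are power series with constant term $1$.

\begin{theorem}\label{T2}
Let $d=\gcd(m,t)$, $\ell=p^d$, $M=m/d$, and $R=|r|/d$. The L-polynomial $L(T)$ of $\cX_{m,t}$ over $\F_q$ is the following.
\begin{enumerate}
\item[\emph{1.}] If $M$ is odd, then, with $z=q^{1/2}T$,
\begin{gather*}
L(T)=\prod_{j\mid R}\Big(\Theta(z^j)\,(1-\kappa^dz^{2pj})^{\left(\frac{\ell}{R/j}\right)\ell/p}\Big)^{c_j},\\
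c_j=\frac{(q-1)(q/\ell)^{1/2}}{2j}\sum_{i\mid j}\mu(j/i)\js{\ell}{j/i}\ell^{(i-1)/2}.
\end{gather*}
\item[\emph{2.}] If $M$ is even, then, with $s=(-\ell)^{M/2}$ and $f_i=\gcd(2i,R)$,
$$L(T)=\prod_{j\mid p(\ell+1)R/2}(1-s^jT^j)^{b_j},\qquad b_j=\frac{(1-q)s}{j}\sum_{i\mid j}\mu(j/i)\,\Omega(f_i,2i/f_i).$$
\end{enumerate}
\end{theorem}

Finally, for an integer $t\geqslant m/2$, let $\cY_t$ be the nonsingular model of the system
\begin{equation}\label{eq:tower}
Y_i^q-Y_i=X^{p^i}(X^q-X),\qquad m/2<i\leqslant t,
\end{equation}
to which the Hermitian equation $Y^{\sqrt q}+Y=X^{\sqrt q+1}$ is added when $m$ is even. This is a cover of the $X$-line of degree $q^k$, where
$$k\coloneqq t-(m-1)/2,$$
in which all affine $\F_q$-rational points split. Covers of this kind are a classical source of curves with many points \cite{GV2}, \cite{Auer}.

The points of $\cY_t$ are counted by a sum over monic polynomials $\fa\in\F_p[Z]$. Let $\chi$ be the completely multiplicative function such that, for $P$ irreducible, $1+\chi(P)$ is the number of distinct roots of $X^2-ZX+1$ in $\F_p[Z]/(P)$. Set
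$$\varphi(\fa)\coloneqq q^{\deg\fa}\prod_{P\mid\fa}(1-q^{-\deg P}),\qquad \varphi_\chi(\fa)\coloneqq q^{\deg\fa}\prod_{P\mid\fa}(1-\chi(P)q^{-\deg P}).$$
Let $\iota=1$ for $n$ even and $\iota=0$ for $n$ odd, and define $\fc_n\in\F_p[Z]$, of degree $\lfloor n/2\rfloor$, by
$$\fc_n(X+X^{-1})=X^{-\lfloor n/2\rfloor}(X+1)^{\iota}\,\frac{X^n-1}{X-1}.$$
Note that $Z^2-4$ divides $\fc_n$ if and only if $2p\mid n$.

\begin{theorem}\label{T3}
For every prime $p$ and all $m,n\geqslant1$ and $t\geqslant m/2$, the number $\Np_{q^n}(\cY_t)-(q^n+1)$ is given as follows.
\begin{enumerate}
\item[\emph{1.}] If $m$ is odd, it equals
\begin{multline*}
q^{\lceil n/2\rceil}\sum_{\substack{\fa\mid\fc_n\\ \deg\fa<k}}\chi(\fc_n/\fa)\varphi_\chi(\fa)\big(q^{k-\deg\fa}-1\big)\\
-\kappa^{n/(2p)}(q-1)(pq^{n+1})^{1/2}\sum_{\substack{(Z^2-4)\fa\mid\fc_n\\ \deg\fa=k-1}}\varphi_\chi(\fa),
\end{multline*}
where the second term is present only if $2p\mid n$.
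\item[\emph{2.}] If $m$ is even, it equals
$$q^{\lfloor n/2\rfloor+1}\sum_{\substack{(Z+2)^\iota\fa\mid\fc_n\\ \deg\fa<k}}\varphi(\fa)\big(\chi(\fa)q^{k-\iota-\deg\fa}-1\big).$$
\end{enumerate}
\end{theorem}

For $k=1$ only $\fa=1$ occurs, and for $p$ odd this is again \cite[Theorem 1.1]{BC}.

Section \ref{S2} collects the facts needed on Artin--Schreier covers and quadratic forms. Sections \ref{S3}, \ref{S4}, and \ref{S5} contain the proofs of the three theorems, and Section \ref{S6} gives a consequence and some examples.

\begin{center}\bf Notation\end{center}

\begin{itemize}
\item $\Np_{q}(\cY)$ is the number of $\F_q$-rational points of a curve $\cY$, and $\mu$ is the M\"obius function.
\item $\psi$ is a nontrivial character of $\F_p$, and $\Tr$ without a subscript is the trace to $\F_p$.
\item Divisors of integers are positive, divisors of polynomials are monic, and $P$ is a monic irreducible polynomial of $\F_p[Z]$.
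\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{Artin--Schreier Covers}\label{SS:AS}
Call two polynomials equivalent if they differ by some $u^p-u$. Let $V\subseteq\F_q[x]$ be a finite $\F_p$-space in which each $u\neq0$ is equivalent to a polynomial of degree $d_u$ prime to $p$. Then the equations $y_u^p-y_u=u$, with $u\in V$, define a geometrically irreducible cover of the line of degree $\#V$. It has one point at infinity, its genus satisfies $2g=\sum_{u\neq0}(d_u-1)$, and it has
\begin{equation}\label{eq:AS}
q^n+1+\sum_{0\neq u\in V}\ \sum_{x\in\F_{q^n}}\psi(\Tr u(x))
\end{equation}
points over $\F_{q^n}$ (see \cite{GS}, \cite{GV2}).

The curve $\cX_{m,t}$ corresponds to the polynomials $ax^{q_0}(x^q-x)$ with $a\in\F_q$. Such a polynomial is equivalent to $a'x^{1+p^{|m-t|}}-ax^{1+p^t}$, where $a'$ is a conjugate of $a$. Hence
\begin{equation}\label{eq:genus}
2g(\cX_{m,t})=(q-1)p^{(m+|r|)/2}.
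\end{equation}
For $m$ even, $ax^{\sqrt q}(x^q-x)$ is equivalent to $(a^{\sqrt q}-a)x^{\sqrt q+1}$, and these polynomials define the Hermitian curve. Thus $\cY_t$ corresponds to the polynomials
\begin{equation}\label{eq:B}
B(x)(x^q-x),\qquad B(x)=\sum_{m/2\leqslant i\leqslant t}a_ix^{p^i},
\end{equation}
where $a_i\in\F_q$, and $a_{m/2}$, if present, is taken modulo $\F_{\sqrt q}$.

\subsection{Quadratic Forms}
Let $\ell=p^d$, let $Q$ be a quadratic form on an $\F_\ell$-space $V$ of dimension $N$, and let $W$ be the radical of its polar form, of dimension $w$. Set $\varepsilon(Q)=0$ if $N-w$ is odd or $Q|_W\neq0$. Otherwise, set $\varepsilon(Q)=1$ if $V/W$ is hyperbolic, and $\varepsilon(Q)=-1$ if it is not. By \cite[Chapter 6]{LN},
\begin{equation}\label{eq:Q}
\sum_{c\in\F_\ell^*}\sum_{x\in V}\psi(\Tr(cQ(x)))=(\ell-1)\varepsilon(Q)\ell^{(N+w)/2}.
\end{equation}

\begin{lemma}\label{L:type}
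\begin{enumerate}
\item[$1.$] If $U$ is an even integral lattice of rank $2i$ and determinant prime to $p$, then $\varepsilon(U\otimes\F_\ell)=\big(\frac{(-1)^i\det U}{p}\big)^d$.
\item[$2.$] Let $c$ be an isometry of $(V,Q)$, let $\Phi$ be the Frobenius map of $V\otimes\overline{\F}_\ell$, and let $Q'$ be the form induced on the fixed space of $c\Phi$. Then $Q'$ has the same $w$, and $\varepsilon(Q')=(-1)^{i}\varepsilon(Q)$, where $i$ is the rank of $c-1$ on $V/W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p$ odd, part 1 is the discriminant criterion. For $p=2$, the lattice $U\otimes\ZZ_2$ is a sum of planes $xy$ and $x^2+xy+y^2$, for which the claim is clear.

In part 2, both $w$ and the vanishing of $\varepsilon$ can be read over $\overline{\F}_\ell$. If $\varepsilon\neq0$, then $\varepsilon=1$ exactly when Frobenius preserves each of the two families of maximal totally singular subspaces of $(V/W)\otimes\overline\F_\ell$. The isometry $c$ exchanges these families exactly when its Dickson invariant $i\bmod 2$ is nonzero \cite[Chapter 11]{Taylor}.
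\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Write $K_i=\F_{\ell^i}$, $K=K_N$, and $t_1=t/d$. Then $\gcd(N,M,t_1)=1$ and $M+R=2t_1$. So $\gcd(e,f)=2$ if $N$ and $M$ are both even, and otherwise $e$ and $f$ are odd and coprime. The image of $y\mapsto y^q-y$ on $K$ is the orthogonal complement of $K\cap\F_q=K_e$ for the trace form. Therefore
\begin{equation}\label{eq:S}
\Np_{p^n}(\cX_{m,t})=p^n+1+\sum_{a\in K_e^*}S(a),\qquad S(a)\coloneqq\sum_{x\in K}\psi\big(\Tr(ax^{q_0}(x^q-x))\big).
\end{equation}

\subsection{An Integral Lattice}\label{SS:lattice}
Suppose that $N$ and $M$ are not both even. The first step is the rescaling used in \cite{BC}. Since $\gcd(2t_1,e)=1$, the number $\gcd(q_0+1,\ell^e-1)$ divides $\ell-1$, and hence divides $2$. As $K_e^*/\F_\ell^*$ has odd order, the homomorphism $(c,\lambda)\mapsto c\lambda^{q_0+1}$ maps $\F_\ell^*\times K_e^*$ onto $K_e^*$. Also, $S(c\lambda^{q_0+1})=S(c)$. By \eqref{eq:Q},
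$$\Sigma=\varepsilon(Q)\ell^{(N+w)/2},\qquad Q(x)\coloneqq\Tr_{K/\F_\ell}(x^{q_0}(x^q-x)).$$

Let $\Lambda=\ZZ[X]/(X^N-1)$, with the scalar product $(\,,)$ for which the $X^i$ are orthonormal, and define
$$Q_0\Big(\sum x_iX^i\Big)\coloneqq\sum_{i\bmod N}x_{i+t_1}(x_{i+M}-x_i).$$
The map $x\mapsto\sum x^{\ell^i}X^i$ identifies $Q$ with the twist of $Q_0\otimes\F_\ell$ by the isometry $c=X$, as in Lemma \ref{L:type}. The polar form of $Q_0$ is $b(x,y)=(Ex,y)$, where
$$E=X^{M-t_1}+X^{t_1-M}-X^{t_1}-X^{-t_1}=-X^{-t_1}(X^M-1)(X^R-1).$$
Set
$$C\coloneqq\frac{(X^e-1)(X^f-1)}{X-1},\qquad \Gamma\coloneqq\frac{X^N-1}{C},\qquad\overline\Lambda\coloneqq\ZZ[X]/(\Gamma).$$
The form $Q_0$ descends to $\overline\Lambda$. This lattice has rank $N-e-f+1$, and its dual under $(\,,)$ is $C\Lambda\cong\overline\Lambda$.

Since $(X^M-1,X^N-1)=(X^e-1)$ as ideals, $(X^M-1)/(X^e-1)$ is a unit modulo $\Gamma$. The same holds for $(X^R-1)/(X^f-1)$. Thus the map from $\overline\Lambda$ to its dual defined by $b$ is multiplication by $X-1$, up to a unit. Its cokernel is cyclic of order $\Gamma(1)=h$. Consequently,
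$$w=e+f-1\ \text{ if }p\nmid h,\qquad w=e+f\ \text{ if }p\mid h.$$
The eigenvalues of $b$ on $\overline\Lambda\otimes\mathbb R$ are the numbers $E(\zeta)=E(\zeta^{-1})$ with $\Gamma(\zeta)=0$. They come in pairs, apart from $E(-1)=4(-1)^{t_1+1}$ when $N$ is even. Hence
\begin{equation}\label{eq:det}
\det\overline\Lambda=h\ \text{ if $N$ is odd},\qquad\det\overline\Lambda=(-1)^{t_1+1}h\ \text{ if $N$ is even}.
\end{equation}

\subsection{The Case $N$ Odd}
If $p\mid h$, then $N-w$ is odd and $\Sigma=0$, as claimed. If $p\nmid h$, then $X-1$ is invertible on $\overline\Lambda\otimes\F_\ell$, whose dimension $efh-e-f+1$ is congruent to $h-1$ modulo $4$. Lemma \ref{L:type} and quadratic reciprocity give
$$\varepsilon(Q)=\js{(-1)^{(h-1)/2}h}{p}^d=\js{\ell}{h}.$$

\subsection{The Case $N$ Even and $M$ Odd}
Here $h$ is even. If $p\nmid h$, then $N-w$ is odd and $\Sigma=0$. So suppose that $p\mid h$.

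Let $U=\{x\in\overline\Lambda:(C,x)=0\}$, and let $z\in\overline\Lambda\otimes\mathbb Q$ satisfy $Ez=C$. Since $C$ is a primitive vector of the dual lattice, the cofactor formula gives $\det U=b(z,z)\det\overline\Lambda$. For odd $i\in\ZZ$, let $[i]=X^{(1-i)/2}(X^i-1)/(X-1)$, a Laurent polynomial invariant under $X\mapsto X^{-1}$. Parseval's identity gives
$$b(z,z)=\frac1N\sum_{\Gamma(\zeta)=0}\frac{C(\zeta)C(\zeta^{-1})}{E(\zeta)}=\frac1N\sum_{\Gamma(\zeta)=0}\frac{[e]^2[f]^2}{[M][R]}(\zeta).$$
Choose $M'$ and $R'$ with $MM'\equiv e$ and $RR'\equiv f\pmod{2N}$, and consider the invariant integral Laurent polynomial
$$\phi\coloneqq[e][f]\frac{[MM']}{[M]}\frac{[RR']}{[R]}.$$
It agrees with the summand above at the roots of $\Gamma$, and it vanishes at the other $N$-th roots of unity $\zeta\neq1$. Moreover, $\phi(1)=efM'R'$ is odd.

The average of $\phi$ over all $N$-th roots of unity is the sum of its coefficients in degrees divisible by $N$. By invariance, this sum and $\phi(1)$ both have the parity of the constant coefficient. Hence the average is odd, and $h\,b(z,z)\equiv h-M'R'\pmod{2h}$.

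Let $j=MR/(ef)$ and $j^*=(-1)^{(j-1)/2}j$. Then $jM'R'\equiv1\pmod{2h}$, and $(j-1)/2\equiv t_1+(e+f)/2\pmod2$. Together with \eqref{eq:det}, this yields
\begin{equation}\label{eq:U}
j^*\cdot(-1)^{(N-e-f)/2}\det U\equiv(-1)^{N/2}(1-h)\pmod{2h}.
\end{equation}
In particular, $p\nmid\det U$. So $\overline\Lambda\otimes\ZZ_p=(U\otimes\ZZ_p)\perp\ZZ_pu$, where $2Q_0(u)$ has the same $p$-adic valuation as $h$. The vector $u$ spans the radical of $\overline\Lambda$ modulo $p$, and therefore $\varepsilon(Q)=0$ unless $2p\mid h$.

If $2p\mid h$, then \eqref{eq:U} and Lemma \ref{L:type} give, for $p$ odd as well as for $p=2$,
$$\varepsilon(Q_0\otimes\F_\ell)=\js{(-1)^{N/2}(1-h)}{p}^d\js{j^*}{p}^d=\kappa^{n/(2p)}\js{\ell}{|j|}.$$
The nondegenerate quotient is $\F_\ell[X]/(\Gamma/(X-1))$, which has even dimension. Let a subscript $p$ denote the $p$-part of an integer. The multiplicity of $1$ as a root of $\Gamma$ modulo $p$ is $N_p-e_p-f_p+1=e_pf_p(h_p-1)\geqslant2$. So $X-1$ has a kernel of dimension one on the quotient, and its rank is odd. Thus $\varepsilon(Q)=-\varepsilon(Q_0\otimes\F_\ell)$, which proves part 2.

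\subsection{The Case $N$ and $M$ Even}
Now $t_1$ is odd. For $a\in K_e^*$, the form $s(x,y)=\Tr_{K/K_2}(a(x^q-x)y^{q_0})$ is sesquilinear over $K_2/\F_\ell$. Hence $\Tr_{K/\F_\ell}(ax^{q_0}(x^q-x))$ is the quadratic form of the Hermitian form $s(x,y)+s(y,x)^\ell$. Diagonalizing it gives
$$S(a)=(-\ell)^{(N+w_a)/2},$$
where $w_a$ is the $\F_\ell$-dimension of the radical.

With $u=x^q-x$, the polar form is $\Tr_{K/\F_\ell}((au^q-a^{q_0}u^{q_0^2})y^{qq_0})$. Therefore
$$w_a=e+\dim(U_a\cap\ker\Tr_{K/K_e}),\qquad U_a\coloneqq\{u\in K:au^q=a^{q_0}u^{q_0^2}\}.$$
Let $\nu(a)=a^{(\ell^e-1)/(\ell+1)}$. The map $u\mapsto u^{q-q_0^2}$ on $K^*$ has kernel $K_f^*$, and its image is the kernel of the norm to $K_f$. The norm of $a^{q_0-1}$ is $\nu(a)^h$. So $U_a$ is a $K_f$-line if $\nu(a)^h=1$, and is zero otherwise. The same argument in $K_e$ shows that $U_a\cap K_e\neq0$ if and only if $\nu(a)=1$.

Since $U_a$ is stable under $u\mapsto u^q$, the map $\Tr_{K/K_e}$ sends it into $U_a\cap K_e$. If $\nu(a)=1$, then $U_a=u_0K_f$ with $u_0\in K_e$, and $\Tr_{K/K_e}(u_0y)=hu_0\Tr_{K_f/K_2}(y)$ for $y\in K_f$. Thus
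$$w_a=\begin{cases}e+f-2\delta,&\text{if }\nu(a)=1\\ e+f,&\text{if }\nu(a)\neq1\text{ and }\nu(a)^h=1\\ e,&\text{otherwise.}\end{cases}$$
Each $(\ell+1)$-th root of unity equals $\nu(a)$ for $(\ell^e-1)/(\ell+1)$ values of $a$, and part 3 follows by summation.

\subsection{Conclusion}
It remains to decide when the curve is maximal or minimal. By \eqref{eq:genus}, this happens when $(\ell^e-1)|\Sigma|=(\ell^M-1)\ell^{(N+M+|R|)/2}$. All the radicals above have dimension at most $e+f$. So it is necessary that $e=M$ and $f=|R|$, that is, $\lcm(m,r)\mid n$. In that case $d=\gcd(m,t)$ and $h=n/\lcm(m,r)$.

If $M$ is odd, equality holds exactly when $2p\mid h$, and the sign of $\Sigma$ is then $-\kappa^{n/(2p)}$. If $M$ is even, equality requires $w_a=e+f$ for all $a$, that is, $p(\ell+1)\mid h$. Then $4\mid N$, because $4$ divides $M$ or $R$, whereas $(M+|R|)/2$ is odd. So $\Sigma<0$, and the proof is complete.\qed

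\section{Proof of Theorem \ref{T2}}\label{S4}

Let $S_n=\Np_{q^n}(\cX_{m,t})-(q^n+1)$, so that $\log L(T)=\sum_nS_nT^n/n$. Theorem \ref{T1} applies with $N=Mn$ and $e=M$.

Suppose that $M$ is odd. Then $f=\gcd(n,R)$ and $h=n/f$. M\"obius inversion gives
$$\lambda_f\coloneqq(q-1)(q/\ell)^{1/2}\ell^{(f-1)/2}=\sum_{j\mid f}2jc_j\js{\ell}{f/j},$$
and Theorem \ref{T1} reads
\begin{equation}\label{eq:Sn}
q^{-n/2}S_n=\begin{cases}\ell^{1/2}\big(\frac\ell h\big)\lambda_f,&\text{if $n$ is odd}\\ -\ell\kappa^{dh/(2p)}\big(\frac{\ell}{R/f}\big)\lambda_f,&\text{if }2p\mid h\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
On the other hand,
$$\log\Theta(z)=2\ell^{1/2}\sum_{i\text{ odd}}\js\ell i\frac{z^i}{i}.$$
For $d$ even this is immediate. For $d$ and $p$ odd, it follows from $\sum_a\big(\frac ap\big)\zeta_p^{ai}=\big(\frac ip\big)\mathfrak g$, $\mathfrak g^2=\kappa p$, and quadratic reciprocity. For $d$ odd and $p=2$, it follows from $2\cos(\pi i/4)=2^{1/2}\big(\frac2i\big)$.

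So the coefficient of $z^n/n$ in the logarithm of the stated product is
$$\ell^{1/2}\sum_{j\mid f}2jc_j\js{\ell}{n/j}\qquad\text{or}\qquad-\ell\sum_{j\mid f,\ 2pj\mid n}2jc_j\,\kappa^{dn/(2pj)}\js{\ell}{R/j},$$
according as $n$ is odd or even. In a nonzero term of the second sum, $f/j$ is prime to $2p$, and so $2pj\mid n$ is equivalent to $2p\mid h$. Both expressions therefore agree with \eqref{eq:Sn}.

If $M$ is even, then $f=f_n$, $h=2n/f_n$, and $S_n=(q-1)s^{n+1}\Omega(f,h)$. The numbers $f$ and $\gcd(h,p(\ell+1))$ determine $\Omega(f,h)$, and they depend only on $\gcd(n,p(\ell+1)R/2)$. Part 2 follows by M\"obius inversion.\qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Each Gauss sum in \eqref{eq:AS} is first written as a product of local integrals. Suitable differences of these products vanish on the nonzero forms of small degree, while their averages become constant once the degree is large. The two ranges meet, up to one exceptional term, and this determines the sums. A similar meeting of a code property and a design property is used by Delsarte and Goethals \cite{DG}.

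\subsection{Hermitian Forms Attached to the Tower}
Let $\sigma$ be the $p$-th power map, and let $D=\F_q[\sigma,\sigma^{-1}]$ be the skew Laurent polynomial ring, with the involution $(a\sigma^i)^*=\sigma^{-i}a$. Its centre is $A=\F_p[F,F^{-1}]$, where $F=\sigma^m$. On $A$ the involution is written with a bar, and its fixed ring is $A_0=\F_p[Z]$, where $Z=F+F^{-1}$.

A prime $P$ of $A_0$ is split, inert, or ramified in $A$ according as $\chi(P)=1$, $-1$, or $0$. The discriminant is $Z^2-4$, and the infinite place splits. Let $O_P$ be the completion of $A_0$ at $P$, with valuation $v_P$, and let $A_P=A\otimes_{A_0}O_P$.

By the normal basis theorem, $\F_{q^n}$ is free of rank $m$ over $A/(F^n-1)$. Its endomorphism ring is $D/(F^n-1)$, as one sees by writing endomorphisms as additive polynomials. It carries the perfect Hermitian form
$$\langle x,y\rangle=\sum_{i\bmod n}\Tr(xy^{q^i})F^i,$$
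for which the adjoint of $B\in D$ is $B^*$. These structures are compatible with the trace maps between the fields $\F_{q^n}$. Thus $\varprojlim\F_{q^n}=\prod_P\TT_P$, where $\TT_P$ is a free $A_P$-module of rank $m$ with a perfect Hermitian form, and $\operatorname{End}_{A_P}(\TT_P)=D\otimes_AA_P$.

For $B\in D$ and $a\in A$, define
$$H_B\coloneqq\frac{B-FB^*}{F-1},\qquad\tau(a)\coloneqq\frac{a-F\bar a}{F-1}.$$
Then $H_B$ is self-adjoint, and $\tau(b+b'(F+1))=-b$ for $b,b'\in A_0$. Since $F(F+1)=(Z+1)(F+1)-(Z+2)$,
\begin{equation}\label{eq:tau}
\tau(A)=A_0\qquad\text{and}\qquad\tau((F+1)A)=(Z+2)A_0.
\end{equation}
For $x\in\TT_P$, put $H_B[x]\coloneqq\langle H_Bx,x\rangle=\tau(\langle Bx,x\rangle)\in O_P$.

Let $\cH$ be the $A_0$-module of all $H_B$. Let $\cH_k$ consist of those for which $B$ lies in the $\F_q$-span of the $2k$ consecutive powers $\sigma^{m-t},\dots,\sigma^t$. For $m$ odd, $\cH_0=\{0\}$ is allowed. Since $H_{FB^*}=-H_B$, the map $B\mapsto H_B$ is a bijection from the set in \eqref{eq:B} onto $\cH_k$. In particular, $\#\cH_k=q^k$.

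\begin{lemma}\label{L:nu}
If $0\neq H\in\cH_k$, then $\nu_H\coloneqq(Z-2)^{\lfloor m/2\rfloor}\det H$ is a nonzero element of $A_0$ of degree less than $k$. It does not depend on the module $\TT_P$ on which the determinant is taken.
\end{lemma}
\begin{proof}
The determinant of $(F-1)H\in D$ is its reduced norm. This lies in $A$, and its highest exponent in $F$ equals the highest exponent of $(F-1)H$ in $\sigma$ \cite[Chapter 1]{Jac}, which is at most $t$. Since $Z-2=F^{-1}(F-1)^2$, it follows that $(F-1)\nu_H\in A$. Now $\nu_H$ is fixed by the involution, so it has even valuation at the ramified prime $F-1$. Hence $\nu_H\in A_0$, and its degree is at most $t-\lceil m/2\rceil<k$.
\end{proof}

Fix a character $\psi_P$ of the fraction field of $O_P$ that is trivial on $O_P$ but not on $P^{-1}O_P$. Using the Haar probability measure, define
$$G_P(H,\rho)\coloneqq\int_{\TT_P}\psi_P(\rho H[x])\,dx,\qquad v_P(\rho)\leqslant0.$$

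\begin{lemma}\label{L:count}
There are elements $\rho_P$, independent of $t$, with $v_P(\rho_P)=-v_P(\fc_n)$ and
$$\Np_{q^n}(\cY_t)-(q^n+1)=q^n\sum_{0\neq H\in\cH_k}\ \prod_PG_P(H,\rho_P).$$
\end{lemma}
\begin{proof}
Let $\mathrm{ct}$ be the constant coefficient modulo $F^n-1$. For $x\in\F_{q^n}$,
$$\Tr(B(x)(x^q-x))=\mathrm{ct}\big((F^{-1}-1)\langle Bx,x\rangle\big).$$
Since $\mathrm{ct}(\bar a)=\mathrm{ct}(a)$, the functional $a\mapsto\mathrm{ct}((F^{-1}-1)a)$ vanishes on $\ker\tau=(F+1)A_0$. So it equals $\lambda\circ\tau$ for a functional $\lambda$ on $A_0$.

For $b\in A_0$, the functional $\lambda$ vanishes on $bA_0=\tau(bA)$ if and only if $F^n-1$ divides $(F-1)b$. This is equivalent to $\fc_n\mid b$, because $b$ and $\fc_n$ have even valuation at $F+1$. Hence $\psi\circ\lambda=\prod_P\psi_P(\rho_P\,\cdot\,)$ with $\rho_P$ as stated, and \eqref{eq:AS} gives the result.
\end{proof}

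\subsection{Averages}
A character $\xi$ of $\cH$ is said to have \emph{level} at most $l$ if $B\mapsto\xi(H_B)$ is trivial on a left ideal of $D$ of $\F_q$-codimension at most $l$. A finite linear combination $\Phi$ of such characters is also said to have level at most $l$. Its \emph{mean} $\mean(\Phi)$ is the coefficient of the trivial character. The level of a product is at most the sum of the levels.

\begin{lemma}\label{L:level}
\begin{enumerate}
\item[$1.$] If $\Phi$ has level at most $2k$, then $\sum_{H\in\cH_k}\Phi(H)=q^k\mean(\Phi)$.
\item[$2.$] If $v_P(\rho)=-j$, then $G_P(\cdot,\rho)$ has level at most $2j\deg P$. For $P=Z+2$ and $j\geqslant1$, it has level at most $2j-1$.
\item[$3.$] The mean of a finite product $\prod_PG_P(\cdot,\rho_P)$ over distinct primes, with arbitrary $v_P(\rho_P)=-j_P\leqslant0$, is $\prod_PV_{P,j_P}$. Here, with $q_P=q^{\deg P}$,
$$V_{P,j}=q_P^{-j}\big(1+j(1-q_P^{-1})\big),\qquad q_P^{-2\lceil j/2\rceil},\qquad\text{or}\qquad q^{-j},$$
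according as $\chi(P)=1$, $-1$, or $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $I$ be a left ideal of codimension at most $2k$. The spans of $\sigma^{m-t},\dots,\sigma^{m-t+i}$ in $D/I$ grow strictly with $i$ until they are stable under $\sigma$, and then they equal $D/I$. So $\sigma^{m-t},\dots,\sigma^t$ span $D/I$. Hence a character of level at most $2k$ that is trivial on $\cH_k$ is trivial.

2. The character $B\mapsto\psi_P(\rho\,\tau(\langle Bx,x\rangle))$ is trivial on the annihilator of $x$ in $\TT_P/P^j\TT_P$, a space of $\F_q$-dimension $2j\deg P$. For $P=Z+2$, \eqref{eq:tau} allows this space to be replaced by $\TT_P/P^{j-1}(F+1)\TT_P$, of dimension $2j-1$.

3. The mean is the measure of the set of $(x_P)$ that give the trivial character. As $\cH$ is an $A_0$-module, the Chinese remainder theorem turns this condition into $H[x_P]\in P^{j_P}O_P$ for all $H$ and $P$.

Let $J$ be the ideal of $A_P$ generated by the coordinates of $x_P$. The values $\langle Bx_P,x_P\rangle$ are dense in $J\bar J$, so the condition is $J\bar J\subseteq P^{j_P}A_P$. For a prime $\mathfrak p$ of $A$ over $P$, the event $J\subseteq\mathfrak p^i$ has probability $\#(A/\mathfrak p)^{-mi}$, and the events for different $\mathfrak p$ are independent. This gives the stated values.
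\end{proof}

\subsection{The Local Integrals}
The integral $G_P(H,\rho)$ is unchanged when $\rho$ is multiplied by the norm of a unit. Let $j=-v_P(\rho)$. If $\chi(P)\neq0$, the integral thus depends on $\rho$ only through $j$, and it is denoted by $G_{P,j}(H)$.

If $\chi(P)=0$, let $\omega_P$ be the quadratic character whose kernel is the group of local norms. Its conductor exponent is $\epsilon_P\coloneqq v_P(Z^2-4)$. Write
$$G_P(H,\rho)=G^+_{P,j}(H)+\omega_P(\rho)G^-_{P,j}(H),$$
and note that $G^-_{P,j}=0$ for $j<\epsilon_P$. For these primes, and $m$ odd, define
\begin{equation}\label{eq:ab}
\alpha_{P,j}\coloneqq G^+_{P,j},\qquad\beta_{P,j}\coloneqq G^-_{P,j+\epsilon_P}-q^{-1}G^-_{P,j+\epsilon_P-1}.
\end{equation}
Further, let $\alpha'_{P,j}\coloneqq G^+_{P,j}G^+_{P,1}$ if $P=Z+2$ and $j\geqslant1$, and let $\alpha'_{P,j}\coloneqq\alpha_{P,j}$ otherwise. For every $P$, put $\iota_P\coloneqq v_P(Z+2)$.

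\begin{lemma}\label{L:local}
Let $0\neq H\in\cH$ and $v=v_P(\nu_H)$.
\begin{enumerate}
\item[$1.$] If $\chi(P)\neq0$ and $j>v$, then $G_{P,j}(H)=\chi(P)^mq_P^{-1}G_{P,j-1}(H)$.
\item[$2.$] If $\chi(P)=0$ and $m$ is even, then $q^{-v_P(\rho)}G_P(H,\rho)$ has the same value for all $\rho$ with $-v_P(\rho)\geqslant v+\iota_P$.
\item[$3.$] If $\chi(P)=0$ and $m$ is odd, then $\alpha_{P,j}(H)=\beta_{P,j}(H)=0$ for $j>v$. Moreover,
$$\beta_{P,v}(H)=C_P\,\omega_P(\nu_H)\,\alpha'_{P,v}(H),$$
where $C_P$ does not depend on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi(P)\neq0$, the form $\langle Hx,y\rangle$ on $\TT_P$ is integral and diagonalizable, by the Smith normal form in the split case and by \cite{Jacobowitz} in the inert case. The valuations $w$ of its diagonal entries add up to $v$. Each entry contributes the Gauss sum $(\chi(P)p^{\deg P})^{-\max(0,j-w)}$. This proves part 1.

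Now let $\chi(P)=0$, and drop the subscript $P$ from $\omega$, $\epsilon$, $G^\pm$, $\alpha$, $\alpha'$, and $\beta$. Let $\pi$ be a uniformizer of $A_P$, and let $\theta=v_P(Z-2)=\epsilon-\iota_P$. The form $\langle Hx,y\rangle$ has values in $\pi^{-\theta}A_P$.

\smallskip
\emph{Splitting into blocks.} Let $s$ be the least $\pi$-valuation of a value $\langle Hx,y\rangle$. If it is attained with $x=y$, then $x$ spans an orthogonal summand. Otherwise, a pair $x,y$ attaining it spans an orthogonal summand of rank two. The determinant of this summand has $P$-valuation $s$, and on it $H[\,\cdot\,]$ has values in $P^{\lfloor s/2\rfloor+1}O_P$. Repeating this splits $\TT_P$ into blocks.

Give a block $\langle a\rangle$ of rank one the weight $v_P(a)\geqslant0$, and a block of rank two the weight $s+\theta\geqslant0$. If there are $m_1$ blocks of rank one, then $m_1\equiv m\pmod 2$ and
\begin{equation}\label{eq:weights}
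v=(\text{sum of the weights})+\theta\lfloor m_1/2\rfloor.
\end{equation}

\emph{The integral of a block.} The norm maps the measure of $A_P$ to the measure $(1+\omega(u))\,du$ on $O_P$. By the usual properties of Gauss sums, $\int_{P^{-i}O_P}\omega(u)\psi_P(u)\,du$ is zero for $i<\epsilon$. For $i\geqslant\epsilon$ it is a constant $\gamma$ with $\gamma^2=\pm p^\epsilon$.

Call a summand of rank $i$ and determinant $\Delta$ \emph{stable at $j$} if, whenever $v_P(\rho)=-j$, its integral equals
\begin{equation}\label{eq:stable}
\gamma^i\,\omega(\rho^i\Delta)\,p^{v_P(\Delta)-ij}.
\end{equation}
Then the following hold.
\begin{itemize}
\item[(a)] A block of rank one and weight $w$ has integral $1$ for $j\leqslant w$ and integral $0$ for $w<j<w+\epsilon$. It is stable at every $j\geqslant w+\epsilon$.
\item[(b)] A block of rank two and weight $w$ is stable at every $j\geqslant\max(w,\iota_P)$.
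\end{itemize}
Statement (a) follows from the description of the measure. For (b), the argument is that of Weil \cite{Weil}. The hypothesis gives $2j\geqslant s+\epsilon$. The different is $\pi^\epsilon A_P$, so the dual of the block $L$ for the bicharacter attached to $\psi_P(\rho H[x])$ is $L^\#=\pi^{2j-s-\epsilon}L\subseteq L$. On $L^\#$,
$$v_P(\rho H[x])\geqslant j-\lceil s/2\rceil-\epsilon+1\geqslant0,$$
because $\epsilon\in\{1,2\}$. So the integral over $x+L^\#$ vanishes for every $x\notin L$, and $L$ may be replaced by any larger lattice, keeping the same Haar measure. Taking a large lattice with an orthogonal basis and applying (a) gives \eqref{eq:stable}.

If all blocks are stable at $j$, then
\begin{equation}\label{eq:allstable}
G_P(H,\rho)=C_P\,\omega(\rho)^m\,\omega(\nu_H)\,p^vq^{\epsilon-j},
\end{equation}
where $C_P$ is independent of $H$ and $\rho$.

\smallskip
\emph{Proof of part 2.} Here $m_1$ is even, so by \eqref{eq:weights} the blocks of rank one have weight at most $v-\theta$. Thus all blocks are stable at every $j\geqslant v+\iota_P$, and \eqref{eq:allstable} applies.

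\smallskip
\emph{Proof of part 3.} Suppose that $j\geqslant\max(v,1)$ and that $j$ exceeds the weight of every block of rank one. At $j$, each block is stable or has integral zero. Since $m$ is odd, \eqref{eq:allstable} gives $G^+_j=0$. At $j+\epsilon-1$ and $j+\epsilon$ all blocks are stable, so $\beta_j=0$. This settles the case $j>v$. It also settles the case $j=v\geqslant1$, unless some block of rank one has weight $v$.

In all cases, \eqref{eq:allstable} gives $G^-_{v+\epsilon}=C_P\omega(\nu_H)(p/q)^v$. So in the remaining cases it suffices to prove that
$$G^-_{v+\epsilon-1}=0\qquad\text{and}\qquad\alpha'_v=(p/q)^v.$$
This is clear for $v=0$. Let $v\geqslant1$, and let $U$ be the complement of a block of rank one and weight $v$. By \eqref{eq:weights}, the blocks of $U$ have weight zero, and all of them have rank two if $\theta=1$. So $U$ is stable at every $j\geqslant\iota_P$, with integral
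$$g_j=\pm p^{(m-1)(\iota_P/2-j)}.$$
The sign is independent of $j$ and $\rho$, because $m-1$ is even.

By (a), the integral $G_P(H,\rho)$ depends on $\rho$ only through $j$ for $1\leqslant j<v+\epsilon$, and it equals $g_j$ for $1\leqslant j\leqslant v$. Hence $G^-_{v+\epsilon-1}=0$. If $\iota_P=1$, then $\alpha'_v=g_vg_1=(p/q)^v$. If $\iota_P=0$, the sign is positive because $g_0=1$, and $\alpha'_v=g_v=(p/q)^v$.
\end{proof}

\subsection{The Case $m$ Odd}
For $\chi(P)\neq0$, put $G_{P,-1}=0$ and complete \eqref{eq:ab} by
$$\alpha_{P,j}=\alpha'_{P,j}\coloneqq G_{P,j}-\chi(P)q_P^{-1}G_{P,j-1},\qquad\beta_{P,j}\coloneqq\chi(P)^j\alpha_{P,j}.$$
Let $\alpha_\fa=\prod_P\alpha_{P,v_P(\fa)}$, the product being over all primes, and define $\alpha'_\fa$ and $\beta_\fa$ in the same way. By Lemma \ref{L:local}, these three functions vanish at $H\neq0$ unless $\fa\mid\nu_H$. By Lemma \ref{L:nu}, they therefore vanish on $\cH_k\setminus\{0\}$ when $k\leqslant\deg\fa$.

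Both $\alpha_\fa$ and $\alpha'_\fa$ take the value $q^{-\deg\fa}\varphi_\chi(\fa)$ at $0$. By Lemma \ref{L:level}, both have level at most $2\deg\fa$; for $\alpha'_\fa$ this uses the sharper bound at $Z+2$. Part 1 of that lemma with $k=\deg\fa$ determines their means, and it then gives
\begin{equation}\label{eq:sumalpha}
\sum_{0\neq H\in\cH_k}\alpha_\fa(H)=\sum_{0\neq H\in\cH_k}\alpha'_\fa(H)=(q^{k-\deg\fa}-1)\,q^{-\deg\fa}\varphi_\chi(\fa)
\end{equation}
for all $k\geqslant\deg\fa$.

The function $\beta_\fa$ vanishes at $0$ and has level at most $2\deg\fa+4$. Its mean is zero, because the means in Lemma \ref{L:level} do not depend on the values $\omega_P(\rho_P)$. So its sum over $\cH_k$ vanishes unless $k=\deg\fa+1$.

For $k=\deg\fa+1$, a nonzero $H\in\cH_k$ with $\fa\mid\nu_H$ has $\nu_H\in\F_p^*\fa$. Since the infinite place splits, the product formula for the norm residue symbol reads
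$$\prod_{\chi(P)=0}\omega_P(\nu_H)\prod_{\chi(P)\neq0}\chi(P)^{v_P(\nu_H)}=1.$$
Lemma \ref{L:local} then gives $\beta_\fa=C_0\alpha'_\fa$ on $\cH_k\setminus\{0\}$, where $C_0=\prod_{\chi(P)=0}C_P$. By \eqref{eq:sumalpha},
\begin{equation}\label{eq:sumbeta}
\sum_{0\neq H\in\cH_k}\beta_\fa(H)=\begin{cases}C_0(q-1)q^{-\deg\fa}\varphi_\chi(\fa),&\text{if }\deg\fa=k-1\\0,&\text{otherwise.}\end{cases}
\end{equation}

Now expand the product in Lemma \ref{L:count}, choosing $G^+$ or $G^-$ at each ramified prime. For $p=2$ there is one such prime. For $p$ odd there are two, and the mixed terms change sign when $H$ is multiplied by a nonsquare of $\F_p$, so they cancel in the sum. By the definitions of $\alpha$ and $\beta$, the two remaining terms are
$$\sum_{\fa\mid\fc_n}\chi(\fc_n/\fa)\,q^{\deg\fa-\deg\fc_n}\alpha_\fa\qquad\text{and}\qquad\pm\sum_{(Z^2-4)\fa\mid\fc_n}q^{\deg\fa+2-\deg\fc_n}\beta_\fa,$$
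where the sign does not depend on $H$ or $k$.

Equations \eqref{eq:sumalpha} and \eqref{eq:sumbeta} now give part 1 of Theorem \ref{T3}, up to the value of the coefficient of the second sum when $2p\mid n$. That coefficient does not depend on $k$. For $k=1$, the first sum is $0$, the second is $1$, and the curve is $\cX_{m,(m+1)/2}$. By Theorem \ref{T1}, the coefficient is $-\kappa^{n/(2p)}(q-1)(pq^{n+1})^{1/2}$.

\subsection{The Case $m$ Even}
Here $k$ is half an odd integer. Let $\fc'=\fc_n/(Z+2)^\iota$, and note that $Z+2$ divides $\fc_n$ exactly when $\iota=1$. For $P\mid\fc_n$ and $0\leqslant j\leqslant v_P(\fc')$, put
$$\widetilde G_{P,j}\coloneqq G_P(\cdot,\rho_PP^{v_P(\fc')-j}).$$
The second argument has valuation $-(j+\iota_P)$. With $\widetilde G_{P,-1}=0$, define for $\fa\mid\fc'$
$$\widetilde\alpha_\fa\coloneqq\prod_{P\mid\fc_n}\big(\widetilde G_{P,v_P(\fa)}-q_P^{-1}\widetilde G_{P,v_P(\fa)-1}\big).$$
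Then
$$\prod_PG_P(\cdot,\rho_P)=\sum_{\fa\mid\fc'}q^{\deg\fa-\deg\fc'}\,\widetilde\alpha_\fa.$$

By Lemmas \ref{L:nu} and \ref{L:local}, $\widetilde\alpha_\fa$ vanishes on $\cH_k\setminus\{0\}$ if $k<\deg\fa$. By Lemma \ref{L:level}, it has level at most $2\deg\fa+1$, so its sum over $\cH_k$ is $q^k\mean(\widetilde\alpha_\fa)$ if $k>\deg\fa$. For all $P$ and $j\geqslant1$,
$$V_{P,j}-q_P^{-1}V_{P,j-1}=\chi(P)^jq_P^{-j}(1-q_P^{-1}).$$
Together with $V_{Z+2,1}=q^{-1}$, this gives
$$\mean(\widetilde\alpha_\fa)=\chi(\fa)\,q^{-\iota-\deg\fa}\,\widetilde\alpha_\fa(0),\qquad\widetilde\alpha_\fa(0)=q^{-\deg\fa}\varphi(\fa).$$
Since $n-\deg\fc'=\lfloor n/2\rfloor+1$, part 2 of Theorem \ref{T3} follows from Lemma \ref{L:count}.\qed

\section{Applications, Examples, and Remarks}\label{S6}

\noindent Maximality does not extend beyond the first floor of the tower.

\begin{corollary}
If $k>1$, then $\cY_t$ is not $\F_{q^n}$-maximal for any $n$.
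\end{corollary}
\begin{proof}
A curve covered by a maximal curve is maximal. For $m$ even, $\cY_t$ covers $\cX_{m,t}$, which is never maximal by Theorem \ref{T1}.

For $m$ odd, it suffices to treat $k=2$. If $\cY_t$ is maximal, Theorem \ref{T1} for the first floor shows that $n$ is an odd multiple of $2p$. Then $Z^2-4$ divides $\fc_n$, so the first sum in Theorem \ref{T3} vanishes. By Subsection \ref{SS:AS},
$$2g(\cY_t)=(q-1)(pq)^{1/2}(1+pq)=(q-1)(pq)^{1/2}\sum_{\deg\fa=1}\varphi_\chi(\fa).$$
Thus every $\fa$ of degree one must occur in the second sum. For $\fa=Z$ this forces $4p\mid n$, a contradiction.
\end{proof}

\begin{example}
By Theorem \ref{T1}, the curve $Y^{32}+Y=X^2(X^{32}+X)$, of genus $248$, is maximal over $\F_{2^{60}}$. The curve $Y^{27}-Y=X^{81}(X^{27}-X)$, of genus $1053$, is maximal over $\F_{3^{90}}$.

The curve $Y^4+Y=X^8(X^4+X)$, of genus $12$, is never maximal, and it is $\F_{2^n}$-minimal exactly when $24\mid n$. In Theorem \ref{T2}, $(b_1,b_2,b_3,b_4,b_6,b_{12})=(6,-3,-4,3,4,0)$, so its L-polynomial over $\F_4$ is
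$$(1+2T)^6(1+4T^2)^3(1-8T^3)^4.$$
\end{example}

\begin{example}
Let $m$ be odd, $p\neq7$, and $n=7$. On the first floor, the formula depends only on $q$ and $\big(\frac p7\big)$. On the second floor ($k=2$), it also depends on how $\fc_7=Z^3+Z^2-2Z-1$ factors:
$$\frac{\Np_{q^7}(\cY_t)-(q^7+1)}{q^4(q-1)}=\begin{cases}4q-2,&\text{if }p\equiv1\pmod7\\ 2q+2,&\text{if }p\equiv6\pmod7\\ q+1,&\text{if }p\equiv2,4\pmod7\\ -q-1,&\text{if }p\equiv3,5\pmod7.\end{cases}$$
\end{example}

\begin{remark}
The method needs all the equations to come from quadratic forms. For $p>3$ and $q=pq_0^2$ with $q_0>1$, adding the equation $W^q-W=X^{2q_0}(X^q-X)$ to \eqref{eq:curve} gives the generalized Ree curve. Kazemifard and Tafazolian \cite{KT} showed that it is not supersingular, and its Zeta function is not determined here.
\end{remark}

\end{document}
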